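# A sharp critical threshold in Euler–Poisson equations with pressure and a background state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical threshold of the undamped one-dimensional Euler–Poisson system with $\gamma$-law pressure and a nonzero background, for neutral perturbations that are narrow compared with the Debye length. The threshold is a condition on second derivatives. The solution is global if $\rho_0''+|u_0''|$ stays below $2/(3(\gamma+1))$, and it forms a shock if this quantity exceeds the same constant somewhere. The sub-critical data are of order one in $C^2$ and large in $H^3$. Global regularity follows from a Lyapunov functional built from almost conserved currents.

## 1. Introduction and statement of main results

### 1.1. Systems and notions

We consider the repulsive Euler–Poisson (EP) system
$$
\begin{cases}\partial_t\rho+\partial_x(\rho u)=0,\\ \partial_tu+u\,\partial_xu+\rho^{\gamma-2}\partial_x\rho=-\partial_x\phi,\\ -\partial_{xx}\phi=\rho-1\end{cases}\tag{1.1}
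$$
on the line, where $\gamma\ge1$ and $\partial_x\phi\to0$ as $|x|\to\infty$. The background density, the sound speed and the Debye length are normalized to one. There is no damping.

We say that smooth initial data $(\rho_0,u_0)$ belong to $\mathcal D(\lambda,\Lambda)$ if $\rho_0-1$ and $u_0$ are supported in $[-\lambda,\lambda]$ and
$$
\int_{\mathbb R}(\rho_0-1)\,dx=0,\qquad |\partial_x^4\rho_0|+|\partial_x^4u_0|\le\Lambda\lambda^{-2}.
$$
The first condition is neutrality. The model example is $(\rho_0-1,u_0)=\lambda^2(R,V)(x/\lambda)$ with fixed profiles $R,V$ of any size. Its second derivatives do not become small as $\lambda\to0$.

### 1.2. History and review

Without pressure, Engelberg, Liu and Tadmor [ELT] showed that the solution is global exactly when $(u_0')^2<2\rho_0-1$. Tadmor and Wei [TW] found a sub-critical region with pressure but without background. Choi, Kim, Koo and Tadmor [CKKT] treated variable backgrounds without pressure by Lyapunov functions, and they single out the case with both pressure and background as open.

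For (1.1), the known global results concern small data. Guo, Han and Zhang [GHZ] treated $\gamma=3$ for localized data that are small in $H^{300}$. Cheng, Qu and Xie [CQX], working on the rotating shallow water system, treated all $\gamma\ge1$ for small compactly supported data by means of Delort's theorem [D]. They also showed that shocks can form from data with arbitrarily small energy and gradient. Lifespan bounds for small data without localization are given in [HIT].

Short waves of (1.1) are formally described by the reduced Ostrovsky equation, which is integrable. Grimshaw, Helfrich and Johnson [GHJ] identified a curvature condition that governs its breaking. Grimshaw and Pelinovsky [GP] proved global existence under that condition, using a transformation to the Tzitzéica equation. This is the origin of our threshold. However, short-wave approximations are justified only on bounded intervals of the slow time $\lambda t$; see [PS] for a related model. They do not decide global regularity for (1.1).

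### 1.3. Main results

Set
$$\theta_\gamma:=\frac{2}{3(\gamma+1)}.$$
In both theorems $\Lambda>0$ and $\vartheta>0$ are arbitrary, and $\lambda_0>0$ depends only on $\gamma,\Lambda,\vartheta$.

**Theorem 1.1 (Finite-time breakdown).** *Let $(\rho_0,u_0)\in\mathcal D(\lambda,\Lambda)$ with $\lambda\le\lambda_0$. Suppose that*
$$\rho_0''(x)+|u_0''(x)|\ge\theta_\gamma+\vartheta\quad\text{for some }x\in\mathbb R .$$
*Then the gradient of the solution blows up before time $C/\lambda$, where $C=C(\gamma,\Lambda,\vartheta)$. Up to that time $|\rho-1|+|u|\le C\lambda^{3/2}$.*

**Theorem 1.2 (Global-in-time regularity).** *Let $(\rho_0,u_0)\in\mathcal D(\lambda,\Lambda)$ with $\lambda\le\lambda_0$. Suppose that*
$$\rho_0''(x)+|u_0''(x)|\le\theta_\gamma-\vartheta\quad\text{for all }x\in\mathbb R .$$
*Then the solution of (1.1) is smooth for all $t\ge0$, and $\|(\rho-1,u)(t)\|_{C^2}\to0$ as $t\to\infty$.*

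**Remark 1.3.** In the model example the $H^3$ norm of the data is of order $\lambda^{-1/2}$, and $\rho_0''$ may be as negative as one wishes. Thus Theorem 1.2 lies outside the small-data theory. The threshold is $1/6$ for $\gamma=3$ and $1/3$ in the isothermal case. For $\gamma=2$ the theorems also apply to rotating shallow water with constant potential vorticity.

**Remark 1.4.** We make no claim for perturbations whose width is comparable to the Debye length or larger. The number $\lambda_0$ in Theorem 1.2 comes from a compactness argument and is not explicit.

The proof of Theorem 1.2 has two stages. Up to times $T_0/\lambda$ we compare the solution with its short-wave limit. A Morawetz estimate in the spirit of [N] shows that this limit becomes outgoing.

For later times we construct an analogue of the pseudo-conformal functional of the defocusing Schrödinger equation [GV]. It gives amplitude decay $t^{-1/3}$, which is exactly borderline for its quintic error terms. The estimate closes for large data because the functional is assembled from currents that are exactly conserved in the short-wave limit. The errors therefore carry a power of $\lambda$.

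The construction also uses the Lorentz boost [K], normal forms [S], and corrected density–flux identities in the spirit of [IT].

### 1.4. Outline of the paper

Section 2 introduces the curvature variable and proves Theorem 1.1. Section 3 constructs the almost conserved currents. Section 4 treats times of order $1/\lambda$. Section 5 builds the Lyapunov current, and Section 6 proves Theorem 1.2. An elementary inequality is proved in Appendix A.

Unless stated otherwise, implicit constants depend only on $\gamma,\Lambda,\vartheta$.

## 2. The curvature variable and finite-time breakdown

### 2.1. Lagrangian formulation

Put $k=(\gamma+1)/4$. We use the mass coordinate $m=x-\partial_x\phi$ and the unknown $\eta=k\,\partial_x\phi$. Then $v:=\eta_t=ku$ and $n:=\eta_m=k(1/\rho-1)$, and (1.1) becomes
$$\eta_{tt}-c(n)^2\eta_{mm}+\eta=0,\qquad c(n)=(1+n/k)^{-2k}.\tag{2.1}$$
Note that $c^2=1-4n+(8+2/k)n^2+O(n^3)$. The solution is supported in $|m|\le t+\lambda$. By the standard local theory [M], it stays smooth as long as $n$ stays small and $n_m,v_m$ stay bounded.

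Equation (2.1) is invariant under the *reflection* $\eta\mapsto-\eta(t,-m)$ and the *reversal* $\eta\mapsto-\eta(-t,-m)$. The words *even* and *odd* refer to reversal.

Let $W''=c^2$ and $W(0)=W'(0)=0$. Conservation of $\int\frac12(v^2+\eta^2)+W(n)\,dm$ gives, while $n$ is small,
$$\|(\eta,v,n)\|_{L^2}\lesssim\lambda^{5/2}.\tag{2.2}$$

Write $D_\pm=\partial_t\pm c\,\partial_m$ and $\partial_\pm=\partial_t\pm\partial_m$. The Riemann invariants $R_\pm=v\mp\int_0^nc$ satisfy $D_\pm R_\pm=-\eta$. Following Lax [L], set
$$\ell=\int_0^n\sqrt c,\qquad \alpha=D_-\ell=\sqrt c\,\partial_mR_+ .$$
We regard $K=c'(n)/(2c^{3/2})$ and $g=n\sqrt c$ as functions of $\ell$, so that $K(0)=-1$ and $g'(0)=1$. Direct computation gives
$$D_+\alpha=K\alpha^2-g,\qquad c_m=K(D_+\ell-\alpha),\qquad D_\pm\sqrt c=K\sqrt c\,D_\pm\ell.\tag{2.3}$$

Define the curvature variable
$$F=1-6\sqrt c\,\alpha_m+3I,\qquad I=\int_0^\ell\frac{K'\alpha^2-g'}{\sqrt c}\,d\ell,\tag{2.4}$$
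where $\alpha$ is held fixed in the integral. Initially
$$F=1-(\rho_0+u_0)''/\theta_\gamma+O(\lambda^2).$$
The reflected variable has $\rho_0-u_0$ in place of $\rho_0+u_0$.

**Lemma 2.1.** *We have $D_+F=3K\alpha F+\alpha\,(e_0(\ell)+e_1(\ell)\alpha^2)$, with $e_0,e_1$ smooth and $e_0(0)=0$.*

*Proof.* Differentiating the first equation of (2.3) in $m$ gives
$$D_+(\sqrt c\,\alpha_m)=3K\alpha\sqrt c\,\alpha_m+\frac{K'\alpha^2-g'}{2\sqrt c}(D_+\ell-\alpha).$$
The terms with $D_+\ell$ cancel in $D_+F$, which leaves
$$D_+F=3K\alpha(F-1-3I)+3\alpha\frac{K'\alpha^2-g'}{\sqrt c}+3I_\alpha(K\alpha^2-g).$$
Finally, $K(0)+g'(0)=0$. ∎

### 2.2. Proof of Theorem 1.1

By reflection we may assume that $F(0,\cdot)\le-c_0$ on an interval of length $c_0\lambda$. Let $T=\lambda t$ and consider a smooth solution on a subinterval of $0\le T\le T_*$. In this proof $O(\cdot)$ may depend on $T_*$, while the constants $c_i>0$ do not.

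By (2.2), $|\eta|\lesssim\lambda^{5/2}$. Hence $R_\pm=O(\lambda^{3/2})$, and $n$ indeed stays small.

Consider the region between the front $m=t+\lambda$ and the $D_+$ characteristic issuing from $m=-\lambda$. If its width is $\lambda\omega(T)$, then $|\eta|\lesssim\lambda^3\omega^{1/2}$ in it, by (2.2). Backward characteristics do not cross its left boundary. Therefore $|n|\lesssim\lambda^2(1+\int_0^T\omega^{1/2})$ there, and $\omega'\lesssim1+\int_0^T\omega^{1/2}$. It follows that $n=O(\lambda^2)$ in this region.

Along a $D_+$ characteristic in the region, let $\mathcal J=\exp(-\int_0^tK\alpha)$. By (2.3),
$$D_+\mathcal J=-K\mathcal J\alpha,\qquad D_+(\mathcal J\alpha)=-g\mathcal J .$$
Thus $\mathcal J=O(1)$ and $\mathcal J\alpha=O(\lambda)$. Lemma 2.1 gives $D_+(\mathcal J^3F)=O(\lambda^3)$. On characteristics issuing from the chosen interval we conclude that $\mathcal J^3F\le-c_0/2$. Then (2.4) gives $\alpha_m\ge c_1(1+\mathcal J^{-3})$.

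Label these characteristics by $\xi=m(0)/\lambda$. By (2.3), $\partial_\xi m=\lambda\mathcal J(1+O(\lambda^2))$. Hence
$$\partial_\xi(\alpha/\lambda)\ge c_2(\mathcal J+\mathcal J^{-2}),\qquad \partial_T\log\mathcal J=\alpha/\lambda+O(\lambda^2/\mathcal J).$$
Take a bump function $\chi$ on the interval and put $Q=-\int(\chi^2)'\log\mathcal J\,d\xi$. For small $\lambda$, the Cauchy–Schwarz inequality gives
$$Q'\ge c_3\int\chi^2(\mathcal J+\mathcal J^{-2})\,d\xi\ge c_4(1+Q^2).$$
This cannot hold on an interval longer than $\pi/c_4$. Taking $T_*=2\pi/c_4$ completes the proof. ∎

## 3. Almost conserved currents

### 3.1. Variables

From now on $F$ and its reflection are positive. Put
$$J=e^p=F^{-1/3},\qquad w=\tfrac13(J-J^{-2}),\qquad U=\tfrac13(2J+J^{-2}-3).$$
Then $U'(p)=2w$ and $U\gtrsim p^2$. By Lemma 2.1, $D_+p$ is a smooth function $\Pi(\ell,\alpha,p)$. Set
$$P=2\sqrt c\,p_m-\alpha-\int_0^\ell\frac{\Pi_\ell}{\sqrt c}\,d\ell ,$$
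with $\alpha,p$ fixed in the integral. As in Lemma 2.1, the integral removes $D_+\ell$ from $D_+P$.

Let $\mathcal A$ be the space of smooth functions of $(\ell,\alpha,p,P)$ that are polynomials of degree at most two in $P$. We give these four variables the *weights* $2,1,0,-1$. Precisely, $f\in\mathcal A$ has weight at least $q$, written $f=O_q$, if $\mu^{-q}f(\mu^2\ell,\mu\alpha,p,P/\mu)$ is smooth up to $\mu=0$. The definitions and (2.3) give
$$
\begin{aligned}
D_-\ell&=\alpha, & D_+\alpha&=-\alpha^2-\ell+O_4,\\
D_-\alpha&=-w/J+O_2, & D_+p&=\alpha+O_3,\\
D_-p&=-P+O_1, & D_+P&=-\alpha P+w/J+O_2 .
\end{aligned}\tag{3.1}
$$
Only the last remainder contains $P$, and it is affine in $P$. The variables $\ell,p$ are even, and $\alpha,P$ are odd.

Let $(l_0,l_1,l_2,l_3)=(n,\alpha,-p,P)$, and let $l_{-j}$ be $(-1)^j$ times the reflection of $l_j$. Define $z_{-4},\dots,z_4$ by
$$z_0=\eta,\qquad z_{\pm1}=\pm v-n,\qquad z_{j+1}+z_{j-1}=-2l_j .$$
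For the linear equation $\partial_+\partial_-\eta=-\eta$, these variables reduce to $l_j=\partial_-^jn$ and $z_j=\partial_-^j\eta$. In that case $\partial_-z_j=z_{j+1}$ and $\partial_+z_j=-z_{j-1}$. The *order* of a function, and its linear or quadratic part, refer to its Taylor expansion at $z=0$.

A *current* $(A,B)$ has density $A+B$, flux $A-B$ and divergence $\operatorname{Div}(A,B)=\partial_+A+\partial_-B$. We write $[f]_\pm$ for the current with density $f$ and flux $\pm cf$. Its divergence is $(D_\pm\pm c_m)f$. The current $\mathbf T\Theta=(\partial_-\Theta,-\partial_+\Theta)$ is divergence free.

Put $C_j=(z_j^2,z_{j-1}^2)$. If $\kappa\mu=1$ and $\bar\zeta_j=-\frac12(\kappa z_{j-1}+\mu z_{j+1})$, then up to terms of order at least three
$$4(\bar\zeta_j^2,\bar\zeta_{j-1}^2)=\mu^2C_{j+1}-2C_j+\kappa^2C_{j-1}+2\mathbf T(z_jz_{j-1}).\tag{3.2}$$

The energy has flux $-vW'$. The momentum $vn$ has flux $\frac12(\eta^2-v^2)+W-nW'$. Twice their sum and twice their difference are conserved currents $\Omega_0$ and $\Omega_1$, with quadratic parts $C_0$ and $C_1$.

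### 3.2. Higher currents

Let $A\in\mathcal A$ be independent of $\ell$, and let $B\in\mathcal A$ be independent of $P$. Put $B^\sharp=\int_0^\ell KB\,d\ell$ and
$$\langle A,B\rangle=[(A+B^\sharp)/\sqrt c\,]_++[B/\sqrt c\,]_- .$$
By (2.3),
$$\sqrt c\,\operatorname{Div}\langle A,B\rangle=(D_+-K\alpha)(A+B^\sharp)+D_-B-KB\,D_+\ell,$$
and $D_+\ell$ cancels on the right. Define
$$S_1=\langle\alpha^2,\ell^2\rangle,\qquad S_2=\langle U/J,\alpha^2\rangle,\qquad S_3=\langle JP^2,U\rangle .$$
The quadratic part of $S_j$ is $(l_j^2,l_{j-1}^2)$, so its divergence has order at least three. From (3.1) we obtain
$$\operatorname{Div}S_1=-\alpha^3+O_5,\qquad\operatorname{Div}S_2=O_3,\qquad\operatorname{Div}S_3=O_1 .\tag{3.3}$$
Here the terms $\pm2\alpha w/J$ of weight $1$ have cancelled in $\operatorname{Div}S_2$, and the terms $\pm2Pw$ of weight $-1$ have cancelled in $\operatorname{Div}S_3$.

**Proposition 3.1.** *For $j=3,4$ there is an even current $\Omega_j$ with quadratic part $C_j$ which is a sum of the following three pieces:*

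- *a current $\hat S_j=(O_{6-2j},O_{8-2j})$ whose divergence is $O_{9-2j}$ and has order at least five;*
- *a linear combination of $\Omega_0$ and $\Omega_1$;*
- *a linear combination of the $\mathbf T(z_iz_{i-1})$ with $1\le i<j$.*

*Proof.* We use the symbolic representation of [GD]. A monomial $l_{i_1}\cdots l_{i_N}$ corresponds to the symmetrization of $s_1^{i_1}\cdots s_N^{i_N}$. Forms of degree $N$ in $l_0,\dots,l_3$ then correspond to polynomials of degree at most three in the elementary symmetric functions $\mathsf e_1,\dots,\mathsf e_N$. The linearized $\partial_-$ and $\partial_+$ act as multiplication by $\mathsf e_1$ and $-\mathsf e_{N-1}/\mathsf e_N$.

Consequently the linearized divergences $\partial_+A(l_1,l_2,l_3)+\partial_-B(l_0,l_1,l_2)$ include every monomial that contains $\mathsf e_1$ or $\mathsf e_{N-1}$.

- For $N=4$ the remaining monomials are even. So every odd quartic form is a linearized divergence.
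- For $N=3$ the remaining monomials are the cubes $l_i^3$. The only odd one of positive weight is $\alpha^3$.

If the form has weight $q\ge1$, then $A$ and $B$ can be taken of weights $q-1$ and $q+1$. In particular, $A$ has degree at most two in $P$, and $\operatorname{Div}\langle A,B\rangle=O_q$.

Start from $4S_{j-1}$. Add a multiple of $S_1$ to cancel $\alpha^3$, and then subtract cubic and quartic currents $\langle A,B\rangle$. The result $\hat S$ has the stated weights, and its divergence has order at least five. By (3.2) with $\kappa=1$, its quadratic part is $C_j+\sum_{0\le i<j}c_iC_i$ plus terms $\mathbf T(z_iz_{i-1})$.

We claim that $c_2=0$. On solutions of (2.1),
$$\operatorname{Div}\big((\partial_-^i\eta)^2,(\partial_-^{i-1}\eta)^2\big)=2\,\partial_-^i\eta\;\partial_-^{i-1}\partial_m(W'(n)-n),\qquad 1\le i\le4 .$$
Modulo linearized divergences, the cubic part of the right side is a nonzero multiple of $n^2\partial_-^{2i-1}n$. Evaluate cubic symbols at the three cube roots of unity. There $\mathsf e_1=\mathsf e_2=0$, so all linearized divergences vanish. On the other hand, $s_1^{2i-1}+s_2^{2i-1}+s_3^{2i-1}$ is nonzero exactly when $i=2$. Now $\hat S$ differs from the corresponding combination of these currents, of $\Omega_0$ and of a current $\mathbf T\Theta$ by a current of order at least three. Since $\operatorname{Div}\hat S$ has no cubic part, $c_2=0$.

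It remains to subtract $c_0\Omega_0+c_1\Omega_1$ and, when $j=4$, also $c_3\Omega_3$. ∎

The obstruction at cube roots of unity is familiar from integrable field theory [Z]. By reflection we also obtain $\Omega_{-2}$ and $\Omega_{-3}$. Thus we have a current $\Omega_j$ for every $-3\le j\le4$ except $j=2$ and $j=-1$.

## 4. The sub-critical flow up to times of order $1/\lambda$

In this section the data satisfy the assumptions of Theorem 1.2.

### 4.1. Uniform bounds

**Proposition 4.1.** *Fix $T_0$. For small $\lambda$ the solution exists for $t\le T_0/\lambda$. It satisfies*
$$|p|\le C,\qquad\|l_j\|_{L^2}\le C\lambda^{5/2-j}\quad(0\le j\le3),\tag{4.1}$$
*with $C$ independent of $T_0$, and*
$$\|\omega^jl_j\|_{L^2}\le C(T_0)\lambda^{5/2},\qquad \omega^2=\lambda(t+2\lambda-m).\tag{4.2}$$
*The reflected bounds also hold.*

*Proof.* We argue by continuity. Assume these bounds with larger constants, together with $|n|\le\lambda$ and $|l_{\pm1}|\le1$. In the next paragraph, implicit constants may depend on these larger constants and on $T_0$.

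Let $\omega$ be either the constant $\lambda$ or the weight in (4.2). Then $\lambda\le\omega\lesssim1$ on the support. For $j=1,2$ we have $|\partial_ml_j|\lesssim\sum_{0\le i\le j+1}|l_i|$, and $|n_m|\lesssim|l_1|+|l_{-1}|$. The Sobolev inequality therefore gives $|\omega^jl_j|\lesssim\lambda^2$ for $j\le2$. Consider a monomial of degree $N\ge3$ and weight at least $7-2j$, containing $P$ at most twice. Placing two factors in $L^2$, we bound its integral against $\omega^{2j}$ by
$$\lambda^5\sup\,(\lambda/\omega)^{2N-4}\omega^3\lesssim\lambda^7 .$$
After integration in time, the remainders in (3.3) thus contribute $o(\lambda^5)$.

Taking $\omega=\lambda$ gives $\int U/J\le C\lambda$ and $\int JP^2\le C/\lambda$, with $C$ determined by the data. Hence $\int\sqrt U\,|p_m|\le C$, which bounds $p$. This proves (4.1) for $j=2,3$. The case $j=0$ is (2.2). The case $j=1$ follows from $\int\alpha^2/\sqrt c=-\int\alpha_mR_+$ and $|\alpha_m|\le C(|p|+|n|)$. In particular $|\alpha|\le C\lambda$ and $|n|\le C\lambda^2$.

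Now take the weight in (4.2). Let $E_j$ be the integral of $\omega^{2j}$ times the density of $S_j$, and let $E_0=\|n\|_{L^2}^2$. Since $|D_+\omega^2|\le C\lambda^3$ and $|D_-\omega^2|\le C\lambda$, we obtain $E_j'\le C\lambda(E_j+E_{j-1})+O(\lambda^7)$. Grönwall's lemma gives (4.2). ∎

### 4.2. The short-wave limit

Take a sequence of such solutions with $\lambda\to0$. Put $T=\lambda t$ and $Z=(t+\lambda-m)/(2\lambda)$. Label the $D_+$ characteristic issuing from $m_0\le\lambda$ by $\xi=(2\lambda)^{-1}\int_{m_0}^\lambda F(0,m)^{1/3}dm$.

On bounded sets of $(T,Z)$ we have $\eta=O(\lambda^3)$. For fixed $T>0$, backward $D_-$ characteristics reach the front within a time $O(\lambda)$. Integrating $D_-R_-=-\eta$ and the reflection of (3.1) along them gives
$$R_-=O(\lambda^4),\qquad l_{-1},l_{-2},l_{-3}=O(\lambda^3).\tag{4.3}$$

By (3.1), $\partial_T(\lambda JP)=w+o(1)(1+|\lambda P|)$ at fixed $\xi$, so $\lambda P$ is locally bounded. It follows that $Z$, $p$, $\alpha/\lambda$ and $N:=-R_+/(2\lambda^2)$ are locally uniformly Lipschitz in $(T,\xi)$. Along a subsequence they converge locally uniformly on $T,\xi\ge0$. So does $\lambda P$, because it solves the equation above and its initial values are equi-Lipschitz.

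For the rest of this section $Z,p,\alpha,N$ denote the limits. We have $\lambda P\to-p_Z$. In the coordinates $(T,\xi)$,
$$p_T=\alpha,\qquad\alpha_\xi=(p_\xi)_T=-w(p),\qquad Z_\xi=J,\qquad Z_T=N.\tag{4.4}$$
In the coordinates $(T,Z)$, with $Y=\int_0^ZN$,
$$N_T+NN_Z=-Y,\qquad N_Z=\alpha,\qquad N_{ZZ}=-w/J>-\tfrac13 .\tag{4.5}$$
These are the Tzitzéica and reduced Ostrovsky equations. The functions $p,p_Z,\alpha,N$ vanish at $Z=0$. By (4.1), $|p|+\|N(T)\|_{H^3}\le C$ for all $T$. Since $J-1=U+w$, we also have $|Z-\xi|\le C$.

For $0<\delta<1$ put $s=Z/T$ and $\hat\kappa=(\delta+s)^{-1/2}$, and define
$$M_\delta(T)=\int_0^\infty\hat\kappa^{-1/2}\Big[(p_Z/\hat\kappa-\hat\kappa\alpha)^2+(p-\hat\kappa^2N)^2+p^4+\hat\kappa^4\alpha^4\Big]dZ .$$

**Proposition 4.2 (The limit becomes outgoing).** *We have $\liminf_{T\to\infty}M_\delta(T)\le C\delta^{5/4}$, with $C$ independent of $\delta$.*

*Proof.* **Step 1: a Morawetz estimate.** In this step $s=\xi/T$. By (4.4),
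$$(p_\xi^2)_T+U_\xi=0,\qquad U_T+(\alpha^2)_\xi=0.\tag{4.6}$$
The fluxes are nonnegative, so multiplying by truncations of $\xi$ and $\xi^2$ gives, for $T\ge1$,
$$\int\xi\,U\,d\xi\lesssim T,\qquad\int\xi^2p_\xi^2\,d\xi\lesssim T^2.\tag{4.7}$$

Let $0\le\chi\in C_c^\infty(0,\infty)$, and put $y_1=\sqrt s\,p_\xi$ and $y_2=\alpha/\sqrt s$. Multiply the two laws (4.6) by primitives of $\chi(s)$ and $-\chi(s)/s$, respectively. This shows that the integral of $T^{-1}\chi\,(y_1^2+y_2^2-2U)$ over $1\le T\le T_1$ is bounded uniformly in $T_1$.

Let $\Gamma(p,y)$ be the function of Lemma A.1. Up to errors $O(T^{-1}(p^2+y_1^2+y_2^2))$ on the support of $\chi$,
$$\sqrt s\,\partial_\xi\Gamma(p,y_2)=y_1\Gamma_p(p,y_2)-w\Gamma_y(p,y_2),$$
$$s^{-1/2}\partial_T\Gamma(p,y_1)=y_2\Gamma_p(p,y_1)-w\Gamma_y(p,y_1).$$
The left sides have bounded integrals against $T^{-1}\chi$. Subtracting the right sides from $y_1^2+y_2^2-2U$ leaves
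$$(y_1-y_2)\big(\Gamma_p(p,y_1)-\Gamma_p(p,y_2)\big)+\sum_{i=1,2}\big(y_i^2-U-y_i\Gamma_p+w\Gamma_y\big)(p,y_i).$$
Lemma A.1 now yields
$$\int_1^\infty\!\!\int\chi(s)\big[(y_1-y_2)^2+\alpha^2p^4\big]\,d\xi\,\frac{dT}T<\infty.\tag{4.8}$$

**Step 2: an estimate near the front.** Let $I_j=\int\hat\kappa^{8-2j}(\partial_Z^jY)^2dZ$ for $0\le j\le4$. We know that $I_4\le C$. Integration by parts gives $I_j\lesssim(I_{j-1}I_{j+1})^{1/2}+o(1)I_{j-1}$ as $T\to\infty$. Hence $I_1+I_2+I_3\le\frac1{10}I_0+C$ for large $T$.

By (4.5), $(N^2)_T+(Y^2+\frac23N^3)_Z=0$. Moreover, $N^3=Y^2N_{ZZ}+(YN^2-Y^2N_Z)_Z$ and $N_{ZZ}>-\frac13$. For large $T$ it follows that
$$TI_1'=3\int\hat\kappa^8\big(sN^2-Y^2-\tfrac23N^3\big)dZ\le3I_1-\tfrac73I_0+o(1)(I_0+1)\le C-I_0 .$$
So the set $\{I_0\le2C\}$ has infinite measure for $dT/T$. On this set
$$\int\hat\kappa^8Y^2+\hat\kappa^2\mathcal G\,dZ\lesssim1,\qquad\mathcal G:=\hat\kappa^{-2}p_Z^2+p^2+\hat\kappa^2\alpha^2+\hat\kappa^4N^2 .\tag{4.9}$$
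The Sobolev inequality then gives $|\hat\kappa\alpha|\lesssim1$.

**Step 3: choice of times.** By (4.8), we can choose $T\to\infty$ so that (4.9) holds and the inner integral in (4.8) tends to zero. Here we take $\chi=1$ on a neighbourhood of $[\delta,\delta^{-2}]$.

On a smaller neighbourhood, $p,\alpha,N$ tend to zero uniformly. Indeed, any limit of translates satisfies $\alpha p=0$ and $\alpha_Z=-w/J$. This forces $p=0$. Then $\alpha=N=0$, because these functions are square integrable.

Consequently $p_Z-\alpha/s\to0$ in $L^2$ there. Up to terms that tend to zero in $L^2$, the function $p-N/s$ equals $-\partial_Z(\alpha+Y/s)$, and its derivative equals $p_Z-\alpha/s$. Also $\alpha+Y/s$ is bounded in $L^2$ there by (4.9). Integration by parts shows that $p-N/s\to0$ in $L^2(\delta\le s\le\delta^{-2})$.

Since $|1-s\hat\kappa^2|=\delta\hat\kappa^2$, this region contributes at most $o(1)+C\delta^2\int\hat\kappa^{7/2}\mathcal G$ to $M_\delta$. By (4.9) this is at most $o(1)+C\delta^{5/4}$. The region $s\le\delta$ contributes $O(\delta^{5/4})$ by (4.9). The region $s\ge\delta^{-2}$ contributes $O(\delta^{3/2})$ by (4.7) and the $H^3$ bound. ∎

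## 5. A Lyapunov current

We return to (2.1). This section is algebraic and does not involve $\lambda$. Inside a forward cone write
$$t=r\cosh y,\qquad m=r\sinh y,\qquad\kappa=e^y,\qquad\mu=e^{-y}.$$
We work in $y\ge-1$ and obtain the other half by reflection. *Smooth* always includes smoothness in $\mu$ up to $\mu=0$.

Until Section 5.3, $y$ is a frozen parameter on which derivatives do not act, and we write $\operatorname{Div}_0$ for the divergence. With $\partial_\tau=\frac12(\kappa\partial_++\mu\partial_-)$ and $\partial_\sigma=\frac12(\kappa\partial_+-\mu\partial_-)$,
$$\kappa\operatorname{Div}_0(A,B)=\partial_\tau(A+\kappa^2B)+\partial_\sigma(A-\kappa^2B).\tag{5.1}$$

### 5.1. Amplitudes and defects

Normalize the variables by
$$x_j=\kappa^{3-j}z_j,\quad X_j=\kappa^{2-j}l_j\quad(j\ge0),\qquad x_j=\kappa^2z_j,\quad X_j=\kappa^2l_j\quad(j<0).$$

**Lemma 5.1.** *For $|j|\le3$, the nonlinear parts of $\kappa D_+x_j$, $\mu D_-x_j$, $\kappa\partial_+x_j$ and $\mu\partial_-x_j$ are smooth functions of $(\mu,X)$, affine in $(X_3,X_{-3})$. The same holds for $\kappa D_+x_4$ and $\mu D_-x_{-4}$. For negative indices these nonlinear parts are divisible by $\mu$, and those of $\partial_\pm x_0$ vanish. Also $\kappa c_m$ is a smooth function of $(\mu,X_0,X_{\pm1})$.*

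*Proof.* Each $z_j$ is a combination of $\eta$, $z_{\pm1}$ and the $l_i$ with $i\neq0$. For $i>0$ use (3.1): $D_+$ raises the weight by at least one, and $D_-$ lowers it by at most one. For $i<0$, the reflection of (3.1) involves only the variables $\mu^2X_{i'}$ with $i'\le0$. Its nonlinear parts are therefore divisible by $\mu^4$. Next,
$$D_\pm\eta=v\pm cn,\qquad D_\pm z_1=-\eta+(\pm c-1)D_\pm n,\qquad D_\pm z_{-1}=\eta-(\pm c+1)D_\pm n,$$
where $\sqrt c\,D_-n=\mu X_1$ and $\sqrt c\,D_+n=-\mu^2X_{-1}$. Finally, $\partial_\pm=D_\pm\mp(c-1)\partial_m$ with $\partial_m=(D_+-D_-)/(2c)$, and the linear part of $\partial_mz_j$ is $l_j$. ∎

The linear part of $\partial_\sigma z_j$ is the quantity $\bar\zeta_j$ of (3.2). For $|j|\le3$ put $\bar d_j=\kappa^{\beta_j}\bar\zeta_j$, where $\beta_j=3-j$ for $j\ge1$ and $\beta_j=1$ for $j\le0$. Thus
$$-2\bar d_j=x_{j-1}+x_{j+1}\quad(j\ge1),\qquad -2\bar d_j=x_{j-1}+z_{j+1}\quad(j\le0).$$
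Define the *amplitudes*
$$b=(x_2,x_3),\qquad a=(1-\mu^2)\,b .$$
Then $(b,\bar d)$ are linear coordinates equivalent to $x$. Since $l_j=\mu\bar\zeta_j-\frac12(1-\mu^2)z_{j+1}$, each $X_j$ is a linear function of $(a,\bar d)$ with smooth coefficients.

By Lemma 5.1, the equations $\partial_\sigma z_j=0$, $|j|\le3$, have the form $\bar d=O(|X|^2)$. The implicit function theorem solves them as $\bar d=f(\mu,a)=O(|a|^2)$, and $f_j$ is divisible by $\mu^2$ for $j\le0$. Define the *defects*
$$d=\bar d-f(\mu,a),\qquad\zeta_j=\kappa^{-\beta_j}d_j .$$
Near the origin, the surface $d=0$ consists of the jets of the travelling waves $\eta(\tau)$. These form the two-parameter family of solutions of $(1-(c^2-1)\sinh^2y)\eta_{\tau\tau}+\eta=0$. Hence all derivatives of $d$ vanish on this surface.

We write $(d)$ and $(d)^2$ for the functions that vanish there to first and second order. Both classes are stable under frozen differentiation. The *pure part* of a function is its restriction to $d=0$.

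We call $b$ and $d_c:=(d_2,\mu d_1,d_0,d_{-1},d_{-2})$ the *core* variables. They will be small pointwise. The *outer* variables $d_3,d_1,d_{-3}$ will be controlled only in $L^2$. Among the $X_j$, only $X_{\pm3}$ involve outer variables. Put $|d|_*^2=|d_c|^2+d_3^2+d_{-3}^2$.

Let $\mathcal R$ be the space of polynomials of degree at most two in the outer variables, with coefficients smooth in $(\mu,a,d_c)$ near $a=d_c=0$. Let $\mathcal R'=\mathcal R+x_2\mathcal R+x_3\mathcal R$. A current $(A,B)$ is *admissible* if $A$ and $\kappa^2B$ lie in $\mathcal R$, and $A$ contains $d_1$ only through $\mu d_1$. We define *$\mathcal R'$-admissible* in the same way.

Let $\mathfrak b=x_2-ix_3$. To first order, $\kappa\partial_+\mathfrak b=i\mathfrak b+2d_2$ and $\mu\partial_-\mathfrak b=i\mathfrak b+2id_3$. A *harmonic of index $q$* is a monomial $\Phi=C(\mu)\mathfrak b^{j}\bar{\mathfrak b}^{j'}$ with $j-j'=q$. Finally put
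$$\hat d_3=d_3,\qquad\hat d_2=d_2,\qquad\hat d_1=\mu^2d_1,\qquad\hat d_j=\mu d_j\quad(-2\le j\le0),$$
so that $\kappa\partial_+\hat d_j=-d_{j-1}$ to first order.

**Lemma 5.2.** *Let $\Phi\in\mathcal R$ be a harmonic of index $q$.*

1. *If $q\ne0$, there is an admissible current of the same order whose $\kappa\operatorname{Div}_0$ lies in $\mathcal R$ and equals $\Phi$ modulo $(d)$ and terms of higher order.*
2. *If $q$ is even and $|j|\le3$, there is an admissible current in $(d)$, of the same order as $\Phi d_j$, whose $\kappa\operatorname{Div}_0$ lies in $\mathcal R$ and equals $\Phi d_j$ modulo $(d)^2$ and terms of higher order.*

*The same statements hold with $\mathcal R'$ in place of $\mathcal R$.*

*Proof.* Membership in the stated spaces follows from Lemma 5.1. For the first statement use $[\Phi/(iq)]_+$. For the second, modulo the indicated terms,
$$\kappa\operatorname{Div}_0[\Phi\hat d_j]_+\equiv\Phi(iq\hat d_j-d_{j-1}),\qquad\kappa\operatorname{Div}_0(0,\mu^2\Phi d_2)\equiv\Phi(iqd_2+d_3).$$
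The first relation reduces every $\Phi d_j$ to a smooth multiple of $\Phi d_3$. Its case $j=3$, combined with the second relation, produces $(1-q^2)\Phi d_3$. ∎

### 5.2. The frozen current

Put
$$(\pi_1,\pi_2,\pi_3)=(\pi_{-2},\pi_{-1},\pi_0)=\cosh y\,(\kappa,\cosh y,\mu),$$
$$\mathcal Q(\zeta)=\sum_{j=-2}^3\pi_j\big([\zeta_j^2]_++[\zeta_{j-1}^2]_-\big).$$
The density of $\mathcal Q(\zeta)$ is comparable to $|d|_*^2$. The error we shall be left with is
$$\mathcal E=(|a|+|d_c|)^3|d|^2+|a|^5|d|+|a|^8 .$$

**Proposition 5.3.** *There is an admissible current $\mathcal N$ such that $\mathcal M=\mathcal Q(\zeta)+\mathcal N$ satisfies*
$$|\kappa\operatorname{Div}_0\mathcal M|\lesssim\mu^2\mathcal E.\tag{5.2}$$
*Moreover $\mathcal N=c_*(\mu)|a|^4(1,\mu^2)+\mathcal N'$ with $c_*\approx1$. Here $\mathcal N'$ is a sum of terms in $(d)^2$ of order at least three, terms in $(d)$ of order at least four, and terms of order at least five.*

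*Proof.* **Step 1: assembling the currents.** By (3.2), the quadratic part of $\mathcal Q$ is
$$\sum_jc_jC_j+\tfrac12\sum_j\pi_j\mathbf T(z_jz_{j-1}),\qquad4c_j=\mu^2\pi_{j-1}-2\pi_j+\kappa^2\pi_{j+1},$$
where $\pi_j=0$ outside $-2\le j\le3$. The weights $\pi_j$ were chosen so that $c_2=c_{-1}=0$. We may therefore replace each $C_j$ by $\Omega_j$. Call the resulting current $\mathcal M_0$.

We have $c_4=O(\mu^2)$, $c_3=O(1)$ and $c_j=O(\kappa^4)$ otherwise. The reflected currents $\hat S_j$ depend only on the variables $\mu^2X_i$ with $i\le0$. By Proposition 3.1, it follows that $\kappa\operatorname{Div}_0\mathcal M_0$ is an odd element of $\mu^2\mathcal R$ of order at least five.

Next consider the terms of $\mathcal M_0$ of order at least three. They come from three sources.

- The currents $\hat S_3,\hat S_4$ and their reflections give admissible terms, by the weights and coefficients just listed.
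- The currents $\Omega_0,\Omega_1$ give $\mathcal R'$-admissible terms, since $n$ and $v$ each carry a factor $\mu^2$.
- The remaining piece is $\mathbf T\Theta$. Here $\Theta$ is $\mu$ times a quadratic form in $x_3,x_2,x_1,\mu x_0$, plus a quadratic form in $\mu x_0,x_{-1},x_{-2},x_{-3}$. By Lemma 5.1 it gives $\mathcal R'$-admissible terms.

We claim that all these terms are admissible. Since $(1-\mu^2)x_j\in\mathcal R$, it suffices to show that at $y=0$ the energy and momentum have coefficient zero and $\Theta$ is a form in the $l_j$.

The form $\Theta$ is odd, so $\Theta=\theta\eta v+\eta L_1+vL_2+\Theta_0(l)$ with $L_1,L_2$ linear in $l$. At $y=0$ we have $\bar\zeta_j=l_j$. Hence, on linear solutions,
$$\tfrac12c_E(v^2+\eta^2)+c_Pvn-2\partial_m\Theta$$
is a form in $l$ alone, where $c_E$ and $c_P$ are the coefficients of energy and momentum. This gives
$$c_E=0,\qquad\theta n_t+\partial_mL_1=0,\qquad(c_P-2\theta)n=2\partial_mL_2 .$$
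The symbol of $\partial_m$ is $-\frac12(s+s^{-1})$. It vanishes at $s=i$, while the symbols of $n$ and $n_t$ do not. Hence $\theta=c_P=0$ and $L_1=L_2=0$, which proves the claim.

Finally, $\mathcal Q(\zeta)$ differs from its quadratic part by an admissible current, because $c-1$ and the $f_j$ with $j\le0$ are divisible by $\mu^2$. Thus $\mathcal N:=\mathcal M_0-\mathcal Q(\zeta)$ is admissible and has order at least three. In the next two steps we modify $\mathcal N$.

**Step 2: reducing the divergence.** Using Lemma 5.2, remove the following terms from $\kappa\operatorname{Div}_0\mathcal M_0$, in this order: the pure terms of order five, the terms of order five linear in $d$, and the pure terms of orders six and seven.

Replacing each corrector by its even part keeps the divergence odd. In particular the even monomial $|a|^6$, which Lemma 5.2 could not remove, does not occur. All correctors carry the factor $\mu^2$. This gives (5.2).

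**Step 3: normalizing the current.** We now subtract admissible currents $\mathbf T\Theta$, which do not affect (5.2). Since $\operatorname{Div}_0\mathcal Q(\zeta)\in(d)^2$, the linearized divergence of the cubic part of $\mathcal N$ lies in $(d)^2$. By (5.1), its pure terms have the form $(\Phi,-\mu^2\Phi)$ with $q\ne0$. They are removed by $\mathbf T(\mu\Phi/(iq))$.

The cubic terms linear in $d$ are sums of currents $\Phi\,(\sum A_j\zeta_j,\sum B_j\zeta_j)$ with $q\in\{0,\pm2\}$. Subtract multiples of $\mathbf T(\mu\Phi\hat d_j)$ successively for $j=-2,\dots,2$, so that $B_j=0$ for $j\le1$. The condition on the divergence then reads
$$\sum_jA_j(iq\mu\zeta_j-\zeta_{j-1})+\sum_{j=2,3}B_j(iq\kappa\zeta_j+\zeta_{j+1})=0$$
on all linear solutions. Comparing coefficients gives $B_3=0$ and $A_j=0$ for $j\le2$. It also gives $A_3=iq\kappa B_2$ and $(1-q^2)B_2=0$. So the cubic part now lies in $(d)^2$.

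We can then remove the pure quartic terms of nonzero index as before. The remaining pure quartic part is $|a|^4(c_A,\mu^2c_B)$.

**Step 4: the quartic coefficient.** Equation (2.1) reads
$$(\partial_\tau^2-\partial_\sigma^2+1)\eta=\partial_m(W'(n)-n),\qquad\partial_m=\cosh y\,\partial_\sigma-\sinh y\,\partial_\tau .$$
We test the algebraic identity behind (5.2) on formal power series solutions
$$\eta=\nu\big(\Psi(\nu^2\tau,\nu\sigma)e^{i\tau}+\text{c.c.}\big)+O(\nu^2).$$
Such solutions exist for any smooth periodic $\Psi(0,\cdot)$. At each order the harmonics $e^{iq\tau}$ with $q\neq\pm1$ are found by dividing by $1-q^2$. The amplitude equations are solved as formal series in the slow time.

The first two harmonics of $n$ have leading coefficients $n_1=-i\sinh y\,\Psi$ and $n_2=-\frac83\sinh^2y\,n_1^2$, and the mean of $n$ vanishes at order $\nu^2$. At order $\nu^3$ we obtain, in the slow variables,
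$$2i\dot\Psi-\Psi''+\mathfrak g\sinh^4y\,|\Psi|^2\Psi=0,\qquad\mathfrak g=\tfrac{32}3\sinh^2y+8+\tfrac2k .\tag{5.3}$$

On these solutions $d=O(\nu^2)$ and $\mathcal E=O(\nu^7)$. Write $\mathcal M=(A,B)$ and $\Sigma=\sum\pi_j\kappa^{2j}\approx\kappa^6$. The coefficients of $\nu^4$ in the $\tau$-means of $A+\kappa^2B$ and $A-\kappa^2B$ are, respectively,
$$4\Sigma|\Psi'|^2+256(c_A+c_B)\kappa^8\sinh^4y\,|\Psi|^4\quad\text{and}\quad256(c_A-c_B)\kappa^8\sinh^4y\,|\Psi|^4 .$$
Average (5.1) in $\tau$. At order $\nu^5$, the second expression must be constant in $\sigma$, so $c_A=c_B=:c_*$. At order $\nu^6$, the integral of the first expression must be conserved by (5.3). That equation conserves $\int|\Psi'|^2+\frac12\mathfrak g\sinh^4y\,|\Psi|^4$ and does not conserve $\int|\Psi|^4$. Therefore
$$c_*=\frac{\Sigma\,\mathfrak g}{256\,\kappa^8}\approx1 ,$$
first for $y\ne0$ and then for $y=0$ by continuity. ∎

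### 5.3. Letting $y$ vary

Put $\varpi=(\cosh y)^{-1/2}$ and
$$\mathfrak m=|d|_*^2+|a|^4+|b|^2/r .$$

**Proposition 5.4 (Lyapunov current).** *There is a current $\mathcal L$ on the cone with the following property. Suppose that $|b|+|d_c|+1/r\le\varepsilon$, with $\varepsilon$ small. Then for $y\ge0$,*
$$c_0(|d|_*^2+|a|^4)-C\varepsilon\mathfrak m\le\frac{\text{density of }\mathcal L}{t\varpi}\le C\mathfrak m,\tag{5.4}$$
$$\varpi^{-1}\operatorname{Div}\mathcal L\le-c_0|d|^2+C\varepsilon\mathfrak m+Ct\kappa^{-3/2}\mathcal E.\tag{5.5}$$
*The reflected inequalities hold for $y\le0$.*

*Proof.* Let $H=\cosh(3y/2)/\cosh y$, so that $rH\approx t\varpi$ and $\mu H\approx\varpi$. Put $\zeta_j'=\zeta_j-jz_j/r$ and
$$\mathcal L_0=rH\,(\mathcal Q(\zeta')+\mathcal N).$$
For a current $(A,B)$ depending on $(y,z)$ we have
$$\operatorname{Div}\big(r^jH(A,B)\big)=r^jH\operatorname{Div}_0(A,B)+r^{j-1}\big[jH(\mu A+\kappa B)+\mu\partial_y(HA)-\kappa\partial_y(HB)\big],\tag{5.6}$$
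where $\partial_y$ is taken at fixed $z$. Note that $\partial_y$ maps $\mathcal R$ into $\mathcal R'$.

**Step 1: the quadratic part.** For the linear equation, $r\zeta_j'=\partial_-^j(t\partial_m+m\partial_t)\eta$, and the boosted function is again a solution. Hence only the weights $H\pi_j/r$ are differentiated. The quadratic part of $\operatorname{Div}\mathcal L_0$ is thus that of $-\cosh(3y/2)\sum\gamma_j\zeta_j'^2$, where, with $\omega=\frac34\tanh(3y/2)$,
$$\gamma_3=2\mu^2(1-\omega),\qquad\gamma_{-3}=2\kappa^2(1+\omega),\qquad\gamma_0=\gamma_3+\gamma_{-3},$$
$$\gamma_2=\gamma_{-1}=\mu^2+\omega(1-\mu^2),\qquad\gamma_1=\gamma_{-2}=\kappa^2+\omega(\kappa^2-1).$$
All of these are positive, and $\gamma_j\gtrsim\kappa^{2\beta_j-2}$. Therefore
$$\cosh(3y/2)\sum\gamma_j\zeta_j'^2\gtrsim\varpi(|d|^2-C\varepsilon\mathfrak m).$$

**Step 2: the higher-order terms.** Expand $\mathcal Q(\zeta')$ in powers of $1/r$. The terms of order at least three in each coefficient are $\mathcal R'$-admissible, again because $c-1$ and the $f_j$ with $j\le0$ are divisible by $\mu^2$.

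The coefficient of $1/r$ lies in $(d)$. It is a smooth combination of the currents
$$[d_3x_3]_+,\quad[d_2x_2]_+,\quad[\mu^2d_2x_2]_-,\quad[\mu^2d_1x_1]_\pm,\quad[\mu d_jx_j]_\pm\ \ (j<0).$$
By Lemma 5.1, its $\kappa\operatorname{Div}_0$ lies in $\mathcal R'$. The coefficient of $1/r^2$ has the same form, with $d_j$ replaced by $x_j$ for $j>0$ and by $\mu x_j$ for $j<0$. So (5.6) gives
$$\operatorname{Div}\mathcal L_0=-\cosh(3y/2)\sum\gamma_j\zeta_j'^2+\mu H\big(r\kappa\operatorname{Div}_0\mathcal M+G+O(\varepsilon|x|^2/r)\big),\tag{5.7}$$
where $G\in\mathcal R'$ has order at least three.

Terms of $\mathcal M$ in $(d)^2$ contribute only terms in $(d)$ to $G$. Hence the pure part of $G$ begins at order four. Its quartic part $G_4$ comes from the quartic terms $\mathcal N_4$ of $\mathcal N$ that are at most linear in $d$.

**Step 3: $G_4$ contains no harmonic of index zero.** The linearized frozen divergence of $\mathcal N_4$ lies in $(d)^2$. Evaluate $\mathcal N_4$, with linearized variables, on the linear solution given by the Bessel function $\eta=J_0(r)$. Locally uniformly in $y$,
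$$\mathfrak b=C(y)r^{-1/2}e^{ir}+O(r^{-3/2})\ \text{ with }C(y)\neq0,\qquad\bar d=O(r^{-3/2}).$$
By (5.6), $\operatorname{Div}(rH\mathcal N_4)=\mu HG_4(b)+O(r^{-3})$.

Integrate this identity with the measure $r\,dr\,dy$ over $1\le r\le R$, $y_1\le y\le y_2$. The fluxes through $r=1$ and $r=R$ are bounded. The pure part of $\mathcal N_4$ satisfies $A=\kappa^2B$, so it has no flux through the rays. The flux through each ray is therefore $\int O(r^{-2})\,dr$. A harmonic of index zero would contribute a multiple of $\log R$, so it must vanish.

**Step 4: final corrections.** By Lemma 5.2 we can add to $\mathcal L_0$ a current $H\mathcal C$, where $\mathcal C$ is $\mathcal R'$-admissible and has order at least three, so as to remove from $G$ the cubic terms linear in $d$ and the term $G_4$. Afterwards $|G|\lesssim\varepsilon(|d|^2+|a|^4)$. Since $r\mu^2\lesssim t\kappa^{-3/2}$, the estimates (5.4) and (5.5) follow on $y\ge-1$ from Proposition 5.3 and (5.7).

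It remains to glue this current to its reflection by a partition of unity in $|y|\le1$. The surface $d=0$ and the form $\mathcal Q$ are invariant under reflection. Hence the two versions of $\zeta$ differ by $O(\varepsilon|d|)$. The pure quartic terms have no flux through rays, and the cutoff has gradient $O(1/r)$. Its derivative therefore contributes $O(\varepsilon\mathfrak m)$ to the divergence. ∎

## 6. Global-in-time regularity

*Proof of Theorem 1.2.* Suppose that the conclusion fails along a sequence $\lambda\to0$, and pass to the limit of Section 4.2. Fix a small $\delta$. By Proposition 4.2, choose $T_0\ge\delta^{-4}$ with $M_\delta(T_0)\le C\delta^{5/4}$.

Shift the time variable so that the data are given at $t=\lambda+2\delta\lambda T_0$. Let $t_0\approx T_0/\lambda$ be the time that corresponds to $T=T_0$. On the support $t-|m|\ge2\delta\lambda T_0$. For $t\ge t_0$ this gives
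$$\kappa^2\lesssim\frac{t}{\delta\lambda^2t_0},\qquad\frac1r\lesssim\delta\Big(\frac{t_0}t\Big)^{1/2}.\tag{6.1}$$

Define
$$M(t)=\int\varpi\big(|\bar d|_*^2+|a|^4+|b|^2/r\big)\,dm ,$$
using the reflected variables on $m<0$. When the core variables are small, $M\approx\int\varpi\mathfrak m$. We give all estimates on $m\ge0$ only.

**Step 1: the value at $t_0$.** On bounded intervals of $Z$, Section 4.2 gives $\lambda\kappa\to\hat\kappa$ and $r\to2T_0/\hat\kappa$. In terms of the limit solution,
$$(x_4,x_3,x_2,x_1)\to2\,(p_Z/\hat\kappa,\ p,\ -\hat\kappa\alpha,\ -\hat\kappa^2N).$$
By (4.3) and $\eta=O(\lambda^3)$, the variables $\mu x_0$ and $x_j$ with $j<0$ tend to zero there.

In the remaining region $Z\ge R$, $m\ge0$, we allow constants to depend on $T_0$ and $\delta$. The weight in (4.2) is comparable to $\mu$, and its reflection is comparable to one. Hence (2.2) and (4.2) give $\int\kappa^{-4}(|b|^2+|\bar d|_*^2)\lesssim\lambda^5$. Also $|b|\lesssim1$. This region thus contributes $O(R^{-7/4}\lambda^{3/2})$ to $M(t_0)$.

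Let first $\lambda\to0$ and then $R\to\infty$. The term $|b|^2/r$ contributes $O(\delta^{-5/4}\lambda^{3/2}/T_0)$. For small $\lambda$ we obtain
$$M(t_0)\le C\delta^{5/4}\lambda^{3/2},\tag{6.2}$$
with $C$ independent of $\delta$ and $T_0$. From now on all constants have this independence.

We assume, on an interval of existence starting at $t_0$, that $F$ and its reflection are positive and that
$$M(t)\le\delta\lambda^{3/2}\,t_0/t.\tag{6.3}$$

**Step 2: pointwise bounds.** We work on the largest interval $[m_1,\infty)\subset[0,\infty)$ on which the core variables are below a fixed small constant. Here $|\partial_my|\lesssim\kappa/r$. Lemma 5.1 gives
$$|\partial_m\bar d_c|\lesssim\kappa\big(|\bar d|_*+|a|^2+|b|/r\big).$$
Cubic harmonics have nonzero index. So we can add a cubic polynomial in $a$ to $|a|^2$ and obtain a function $h\approx|a|^2$ with $\partial_\tau h=O(|a|^4)$ on $d=0$. Then
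$$|\partial_mh|\lesssim\kappa|a|\big(|d|_*+|a|^3+|b|/r\big).$$
Integrating from the front yields
$$\kappa^{-3/2}|\bar d_c|^2\lesssim M,\qquad\kappa^{-3/2}|a|^3\lesssim\int\varpi|a|^2\big(|d|_*+|a|^3+|b|/r\big)\lesssim M.\tag{6.4}$$
By (6.1) and (6.3), $\kappa^{3/2}M\lesssim\delta^{1/4}(t_0/t)^{1/4}$.

For $y\ge1$ we have $|b|\approx|a|$. For $0\le y\le1$ we use
$$\big|\partial_m|b|^2\big|\lesssim|b|\big(|\bar d|+|a|^2+|b|/r\big).$$
In that region $\|b\|_{L^2}^2\lesssim\lambda^5+M$, by (2.2) and the identities $x_2=-x_0-2\bar d_1$ and $x_3=-x_1-2\bar d_2$. Hence $|b|^2$ varies there by $O(M^{1/2})$. Altogether,
$$|b|+|d_c|+1/r\le\varepsilon(t):=C\delta^{1/12}(t_0/t)^{1/12}.\tag{6.5}$$
For small $\delta$ it follows that $m_1=0$.

**Step 3: the term $|b|^2/r$.** Recall that $1/r\approx\kappa/t$. Over the region $\lambda\kappa\ge1$ we have $\int\kappa^{3/2}dm\lesssim\lambda^{1/2}t$. By the Cauchy–Schwarz inequality, this region contributes at most $Ct^{-1}(M\lambda^{1/2}t)^{1/2}$ to $\int\varpi|b|^2/r$.

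For the region $\lambda\kappa\le1$, use the $L^2$ norm with weight $\varpi(1+\lambda\kappa)^{-4}$. By (2.2), the squared norms of $x_{\pm1}$ and $\mu x_0$ are $O(\lambda^{3/2})$. By (6.3), the same holds for $x_3=-x_1-2\bar d_2$.

It also holds for $\kappa\alpha$, and hence for $x_2$. In $0\le y\le1$ this was shown in Step 2. For $y\ge1$, insert a cutoff and integrate by parts in $\kappa^2\alpha\,\partial_mR_+$. Here we use $|\alpha_m|+\kappa^2|R_+|\lesssim|x_3|+|x_1|+|x_{-1}|$ and $|\partial_my|\lesssim\kappa$.

The region $\lambda\kappa\le1$ thus contributes $O(\lambda^{1/2}/t)$. In total,
$$\int\varpi|b|^2/r\,dm\lesssim T_0^{-1/2}\lambda^{3/2}\,t_0/t.\tag{6.6}$$

**Step 4: closing the estimate.** Let $\mathsf D=\int\varpi|d|^2$. The middle expression in (6.4) also gives
$$\kappa^{-3/2}|a|^3\lesssim M^{1/2}(\mathsf D+\varepsilon M)^{1/2}.$$
We use this bound for the term $|a|^5|d|$ of $\mathcal E$, and (6.4) for the other two terms. This yields
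$$\int\varpi\,t\kappa^{-3/2}\mathcal E\,dm\lesssim tM\,(\mathsf D+\varepsilon M).$$
By (6.3), $tM\lesssim\lambda^{1/2}T_0$, which tends to zero with $\lambda$. So for small $\lambda$ the dissipation in (5.5) absorbs the multiple of $\mathsf D$.

Let $\mathsf L(t)$ be the integral of the density of $\mathcal L$. We have shown that $\mathsf L'\le C\varepsilon M$. Together with (5.4), (6.2), (6.5) and (6.6), this gives
$$tM(t)\le C\big(\delta^{5/4}+\delta^{13/12}+T_0^{-1/2}\big)\lambda^{3/2}t_0 .$$
For small $\delta$ this improves (6.3) by a factor of two.

By (6.5), the variables $n,\alpha,p$ and their reflections stay small. Hence $F$ and its reflection stay positive, and the continuation criterion applies. The solution is therefore global. Finally, (6.5) gives $|z_j|\lesssim\varepsilon(t)$ for $|j|\le3$, so $\|(\rho-1,u)(t)\|_{C^2}\to0$. This contradicts the choice of the sequence. ∎

## Appendix A. The multiplier in the proof of Proposition 4.2

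**Lemma A.1.** *There is a smooth function $\Gamma(p,y)$ with the following properties, for $p$ in any bounded set and all $y\in\mathbb R$:*

1. *$|\Gamma|+|y\Gamma_y|\lesssim p^2+y^2$ and $\Gamma_{py}\gtrsim1$;*
2. *$y^2-U-y\Gamma_p+w\Gamma_y\gtrsim p^4\min(y^2,1)$.*

*Proof.* Let $\psi(y)=\int_0^ye^{2(s^2-y^2)/3}ds$. Then $\psi'=1-\frac43y\psi\in[-1,1]$ and $y\psi\approx\min(y^2,1)$. Put $\beta(p)=U/w-p$ and
$$\Gamma=py+\beta(p)\psi(y)+\frac13\int_0^ys\psi(s)\,ds .$$
With $q=J^2+J+1\ge3J$, we have $U/w=(J-1)(2J+1)/q$. Hence
$$0<1+\beta'=\frac{3J^2(J+2)}{q^2}\le1+\frac{J-1}q\le\frac43 .$$
Since $\Gamma_{py}=1+\beta'\psi'$, the first property follows.

Next,
$$y^2-U-y\Gamma_p+w\Gamma_y=y\psi(y)\Big[\frac w3-\beta'+\frac43(pw-U)\Big].$$
The inequality $|\log J|\ge2|J-1|/(J+1)$ gives
$$pw-U\ge-\frac{(J-1)^3}{3J^2(J+1)} .$$
Together with $\beta'\le(J-1)/q$, this bounds the bracket from below by
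$$\frac{(J-1)^3(J^3+J^2+J-3)}{9J^2q\,(J+1)}\gtrsim p^4 .\qquad∎$$

## References

[CKKT] Y.-P. Choi, D. Kim, D. Koo, E. Tadmor, *Critical thresholds in pressureless Euler–Poisson equations with background states*, arXiv:2402.12839.

[CQX] B. Cheng, P. Qu, C. Xie, *Singularity formation and global existence of classical solutions for one dimensional rotating shallow water system*, SIAM J. Math. Anal. 50 (2018); arXiv:1701.02576.

[D] J.-M. Delort, *Existence globale et comportement asymptotique pour l'équation de Klein–Gordon quasi linéaire à données petites en dimension 1*, Ann. Sci. École Norm. Sup. 34 (2001).

[ELT] S. Engelberg, H. Liu, E. Tadmor, *Critical thresholds in Euler–Poisson equations*, Indiana Univ. Math. J. 50 (2001).

[GD] I. M. Gelfand, L. A. Dickey, *Asymptotic behaviour of the resolvent of Sturm–Liouville equations and the algebra of the Korteweg–de Vries equations*, Russian Math. Surveys 30 (1975).

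[GHJ] R. Grimshaw, K. Helfrich, E. Johnson, *The reduced Ostrovsky equation: integrability and breaking*, Stud. Appl. Math. 129 (2012).

[GHZ] Y. Guo, L. Han, J. Zhang, *Absence of shocks for one dimensional Euler–Poisson system*, Arch. Ration. Mech. Anal. 223 (2017).

[GP] R. Grimshaw, D. Pelinovsky, *Global existence of small-norm solutions in the reduced Ostrovsky equation*, Discrete Contin. Dyn. Syst. 34 (2014).

[GV] J. Ginibre, G. Velo, *On a class of nonlinear Schrödinger equations II*, J. Funct. Anal. 32 (1979).

[HIT] H. Huang, M. Ifrim, D. Tataru, *Enhanced lifespan bounds for 1D quasilinear Klein–Gordon flows*, arXiv:2602.08055.

[IT] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).

[K] S. Klainerman, *Global existence of small amplitude solutions to nonlinear Klein–Gordon equations in four space-time dimensions*, Comm. Pure Appl. Math. 38 (1985).

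[L] P. D. Lax, *Development of singularities of solutions of nonlinear hyperbolic partial differential equations*, J. Math. Phys. 5 (1964).

[M] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[N] K. Nakanishi, *Energy scattering for nonlinear Klein–Gordon and Schrödinger equations in spatial dimensions 1 and 2*, J. Funct. Anal. 169 (1999).

[PS] D. Pelinovsky, G. Schneider, *Rigorous justification of the short-pulse equation*, NoDEA 20 (2013).

[S] J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).

[TW] E. Tadmor, D. Wei, *On the global regularity of sub-critical Euler–Poisson equations with pressure*, J. Eur. Math. Soc. 10 (2008).

[Z] A. B. Zamolodchikov, *Integrable field theory from conformal field theory*, Adv. Stud. Pure Math. 19 (1989).
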